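# Safe and complete assembly in linear time, beyond a single closed walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cairo, Rizzi, Tomescu and Zirondelli showed that the maximal walks common to all closed arc-covering walks of a digraph can be identified in O(m) time. We extend this theorem to covers of any prescribed set of nodes and arcs by at most k closed walks, for every k. We also extend it to covers by arbitrarily many source-to-target walks, and to a single arc-covering s–t walk. The best previous bounds for these problems were O(mn) plus, in some cases, the output size. The main new tool computes, in amortised constant time, the weight of the strong components common to two single-arc deletions.

## 1. Problem and results

Let G = (V,E) be a directed multigraph with n nodes, m arcs and no isolated nodes. Loops are allowed. An *element* is a node or an arc. A closed walk has at least one arc, and it *contains* W if W is a subwalk of its infinite repetition. A walk with prescribed endpoints is read linearly, even if the endpoints coincide.

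Let F be a nonempty set of elements. We consider three notions of solution.

- **Model I.** At most k closed walks that together cover F, where 1 ≤ k ≤ ∞.
- **Model II.** One or more walks from a node set S to a node set T, and at most k closed walks, that together cover F. Here 0 ≤ k ≤ ∞.
- **Model III.** One walk from s to t that covers E.

We assume that a solution exists. A walk is *safe* if every solution has a member containing it. It is *maximal* if it is not a proper subwalk of another safe walk. If a strong component is a cycle that must be covered by a closed walk, all its walks are safe, and we report the cycle itself.

**Theorem 1.** In each of Models I, II and III, one can compute in O(m) time a data structure of size O(m) and a list with exactly one constant-size descriptor for each maximal safe walk. Each walk can be written out from its descriptor in time linear in its length. Hence all maximal safe walks can be listed without repetition in time O(m+o), where o is their total length.

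In Model I on a strongly connected graph other than a cycle, there is a family of walks of total length O(n), independent of F and k, with the following property. Every maximal safe walk is a single node, or the univocal extension (Section 2) of an arc or of a subwalk of a member of the family.

The algorithms are deterministic, run on a word RAM, and have constants independent of F and k.

### Previous results

The main theorem of [1] is the case F = E, k = 1 of Model I. The best bounds I know of are as follows.

| Solution | Previous bound | Theorem 1 |
|---|---|---|
| One closed walk, F = E | O(m+o) [1] | O(m+o) |
| At most k closed walks, k ≥ 2, F = E | O(mn) [2] | O(m+o) |
| At most k closed walks, F ⊆ E | O(mn) [2] | O(m+o) |
| One closed walk, F = V | O(mn) [3] | O(m+o) |
| Any number of closed walks, F = V | O(mn+o) [3], improving [5] | O(m+o) |
| Any number of s–t walks, F ⊆ E | O(mn+o) [2] | O(m+o) |
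| One s–t walk, F = E | O(mn+o) [2] | O(m+o) |

The bounds of [2] are optimal only in the sense that o can be Θ(mn). Ours are linear in input plus output on every instance. We also show that o = O(n²) in Model I with F = V, improving the bound O(n³) stated in [3].

Sena and Tomescu [6] obtain O(m+o) for safe *sequences* of s–t walk covers. That is a different problem, since sequences need not occur contiguously. For example, in s→v→t with a loop at v, the two non-loop arcs form a safe sequence but not a safe walk.

### Credit and scope

We use the theorem of [1] as a subroutine and adapt its two-pointer scan. Hearts, wings and the decomposition in Lemma 2 come from [2,3], and our safety criteria are numerical versions of criteria in [2]. We prove the forms we need. The description of single deletions by dominators and loops is due to Georgiadis, Italiano and Parotsidis [7].

The algorithms of [2,3] spend O(m) time on each of O(n) walks to find how the graph decomposes around it. Our main step, Proposition 5, obtains the necessary counts for all these walks in O(m) total time.

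We do not treat the "subset visibility" model of [2], or Model III with F ≠ E. Section 8 shows that allowing a prescribed number of s–t walks makes the problem at least as hard as bipartite matching.

## 2. Preliminaries

In Sections 2–5, G is strongly connected and is not a cycle. Every statement has a mirror image obtained by reversing all arcs.

A *join* is a node of in-degree at least 2, and a *split* is a node of out-degree at least 2. A *join arc* enters a join, and a *split arc* leaves a split.

The *left wing* of an arc a is obtained by walking backwards from tail(a) while the current node has in-degree 1. It is a path u₀,…,u_p = tail(a), where u₀ is a join and p may be 0. It contains no join arc and does not contain a. The *right wing* is the mirror notion. The *univocal extension* U(W) adds to W the left wing of its first arc and the right wing of its last arc. A closed walk contains W if and only if it contains U(W).

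An *omnitig* is a walk contained in every closed arc-covering walk [4]. Safe walks in Model I are omnitigs, since a closed arc-covering walk is a solution. The same holds in Model III, since a solution can be cut out of the infinite repetition of such a walk.

**Theorem A** ([1, Theorem 1]). In O(m) time one can compute a family 𝓜 of walks of total length O(n) and a list of intervals of these walks, such that the intervals are omnitigs and every maximal omnitig is the univocal extension of a listed interval or of an arc.

We also use linear-time algorithms for dominator trees and loop nesting forests [8]. Nearest common ancestors [9] and level ancestors [10] take constant time after linear preprocessing.

Let Ĝ have vertex set V ∪ E and edges tail(e)→e→head(e). We view walks of G as walks of Ĝ. For an element x, an *x-component* is a strong component of Ĝ−x. For arcs a and b, an *a–b walk* has first arc a and last arc b.

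## 3. Hearts and tracks

A *heart* is an omnitig with at least two arcs that starts with a join arc and ends with a split arc. Write it as H = aZb, where Z consists of the elements strictly between the arcs a and b. Define

- A as the set of elements reachable from a in Ĝ−b;
- B as the set of elements that reach b in Ĝ−a;
- N as the set of elements outside A ∪ B.

A *common component* is a set that is both an a-component and a b-component.

**Lemma 2.** Let H = aZb be a heart.

(a) If C is a closed walk at head(a) avoiding a, then H is a prefix of aCCC⋯. Of two hearts with the same first arc, one is a prefix of the other.

(b) Every a–b walk contains H, and the elements of aZb are distinct.

(c) A is a b-component and B is an a-component, each with more than one element. We have A ∩ B = Z. The left wing of a lies in A, and the right wing of b lies in B.

(d) N is the union of the common components.

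*Proof.* (a) In any closed arc-covering walk, insert |H| copies of C after every occurrence of a. The result contains H, which proves the first claim. A suitable C exists: take a simple cycle through another arc entering head(a). This proves the second claim.

Fix such a C. It contains Zb and avoids a. By symmetry, some cycle C′ contains aZ and avoids b. In particular, a and b each occur once in H.

(b) Take the suffix aP of an a–b walk from its last occurrence of a. Continue P along C to a closed walk at head(a). By (a), H and aP are prefixes of the same infinite walk. Since aP contains b and H has b only at its end, H is a prefix of aP. Applying this to a shortest a–b walk shows that the elements are distinct.

(c) Clearly Z ⊆ A ∩ B. If y ∈ A ∩ B, join a walk from a to y avoiding b to a walk from y to b avoiding a. The result contains H. This occurrence starts before y and ends after it, so y ∈ Z.

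Every y ∈ A reaches a while avoiding b. If y ∈ Z, use C′. Otherwise y ∉ B, so a shortest walk from y to b passes a. Thus A is a b-component. It contains C′, which contains the left wing of a. The claims about B are symmetric.

(d) A common component contains neither a nor b, so it is disjoint from A and B. Conversely, for y ∈ N, the b-component of y avoids a and so lies in the a-component of y. The reverse inclusion is symmetric. ∎

**Lemma 3.** In O(m) time one can subdivide an arc by a new node z so that z is not an inner node of any heart.

*Proof.* Compute a directed ear decomposition. Let Q be its last ear and G′ the strongly connected union of the earlier ears. Subdivide an arc of Q by z.

Suppose z ∈ Z for a heart aZb. The inner nodes of Q are neither joins nor splits, so Z contains all of Q. By distinctness, a and b belong to G′. Then G′ has an a–b walk avoiding z, contrary to Lemma 2(b). ∎

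We assume from now on that this subdivision has been made. If the arc was in F, we put both halves in F. The halves are always traversed together, so the maximal safe walks correspond bijectively.

**Lemma 4.** In O(m) time one can compute walks, called *tracks*, such that:

- every heart is a subwalk of a track;
- the tracks have total length O(n), and each arc occurs O(1) times on them;
- one can test in constant time whether an interval of a track is a heart.

*Proof.* Call an arc *branching* if it is a join arc or a split arc. A *link* is a subwalk of a heart from one branching arc to the next.

At most one link starts with a given arc e. Indeed, two such links would diverge, necessarily on split arcs, which would be their last arcs. If e is a join arc, both links are hearts, contradicting Lemma 2(a). Otherwise e is a split arc. In two hearts containing the links, the prefixes ending at e are then hearts, so one is a suffix of the other. Starting at the first arc of the shorter prefix gives two diverging hearts with the same first arc, again a contradiction. Symmetrically, at most one link ends with e.

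A non-branching arc x lies in at most two links. To see this, note that x determines the maximal run of non-branching arcs around it. Three links through x would have distinct first arcs a₁,a₂,a₃ entering the start of this run, and distinct last arcs leaving its end. They would therefore be hearts. By Lemma 2(a), the first two both follow a simple cycle through a₃, so they have the same last arc. This is a contradiction.

Chain the links by overlapping their end arcs. The maximal chains are the tracks, with each cyclic chain written out twice. Each arc occurs O(1) times. A heart follows a chain and repeats no arc, so it lies on a track. On a cyclic chain, we can choose it to start in the first copy, or alternatively to end in the second.

It remains to compute the links. A left wing has no join arc and a right wing has no split arc. Thus the hearts are exactly the subwalks of the intervals of Theorem A that run from a join arc to a later split arc. Scan 𝓜, maintaining the farthest right end of an interval covering the current position. This identifies the links, whose total length is O(n). It also gives, for each join arc a, the length ℓ(a) of the longest heart starting with a, or 0 if there is none. An interval of a track from a to a later split arc is a heart exactly when its length is at most ℓ(a). ∎

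A *sweep* is a sequence of hearts, given by their positions on the tracks, in which the tracks are taken one at a time and both ends move monotonically along each track.

## 4. Weighing common components

A *weight* assigns to each set K of elements an O(log m)-bit integer w(K), computable in constant time from |K|, |K∩V| and |K∩F|. Let ρ(x) be the total weight of the x-components. For a heart aZb, let ρ(a,b) be the total weight of its common components.

**Proposition 5.** For any weight, the values ρ(x) for all x ≠ z can be computed in O(m) time. The values ρ(a,b) for a sweep of q hearts can be computed online in O(m+q) time.

*Proof.* Say that x *dominates* y if every walk from z to y in Ĝ passes x. Say that x *postdominates* y if every walk from y to z passes x. Let D and D′ be the corresponding trees, rooted at z. The dominators of y occur in tree order on every simple path from z to y.

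For x ≠ z, the element x dominates all or none of any x-component, and likewise for postdominance. The component containing z is the only one that x neither dominates nor postdominates. Call it K_x.

**Step 1: components give paths in D.** Fix a depth-first search tree of Ĝ rooted at z. Let L(y) be the strong component of y in the subgraph induced by its descendants. For y ≠ z, let p(y) be the nearest proper ancestor u of y with y ∈ L(u). The map p is the loop nesting forest, and L(y) is the set of descendants of y in this forest. So all the weights w(L(y)) can be computed in linear time.

Let K be an x-component dominated by x, and let y be its first discovered element. By the white-path theorem, K ⊆ L(y). Since x is a proper search-tree ancestor of y, the strongly connected set L(y) avoids x. Hence K = L(y), and y is unique.

For y ≠ z define

P(y) = {x ≠ z : L(y) is an x-component dominated by x}.

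We claim that x ≠ z belongs to P(y) exactly when x properly dominates y and does not properly dominate p(y).

Proper dominance of y is clearly necessary, so assume it. If x properly dominates p(y), then L(p(y)) is a larger strongly connected set avoiding x, so x ∉ P(y). Conversely, suppose x ∉ P(y). Then the x-component of y is L(y′) for a proper ancestor y′ of y. The search-tree path from y′ to y lies in L(y′) and contains p(y). So x properly dominates p(y), proving the claim.

Thus P(y) is a possibly empty downward path in D. Its ends are found with O(1) nearest-common-ancestor and level-ancestor queries. Define L′(y), and the path P′(y) in D′, in the same way for the reversed graph.

**Step 2: the overlap is also a path.** Let

P*(y) = {x ∈ P(y) : x postdominates y}.

Call an edge of D from a parent x to a child x′ *shared* if x′ is the parent of x in D′. (Compare the common bridges of [7].) The shared edges form vertex-disjoint downward paths.

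For an edge (x,x′) of P(y), we claim that x′ postdominates y if and only if x postdominates y and the edge is shared. The "if" direction is transitivity.

Suppose x′ postdominates y. A suffix of a simple path from z to y leads from x′ to y and avoids x. Also, x′ lies outside the x-component L(y). Therefore every walk from y to x′ passes x. It follows that x postdominates y and that x′ is a proper ancestor of x in D′.

If some x″ lay strictly between them in D′, every walk from x to x′ would pass x″, because x′ reaches z while avoiding x″. Then x″ would dominate x′ and occur between x and x′ on a simple path from z. This is impossible, since x is the parent of x′ in D. The claim follows.

Hence P*(y) is empty unless the top of P(y) postdominates y. In that case it is the longest initial part of P(y) that uses only shared edges. Its bottom is the nearest common ancestor of the bottom of P(y) and the bottom of the maximal shared path through the top of P(y). So all the paths P*(y) are found in linear time.

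**Step 3: one tree accounts for both ends of a heart.** Let H = aZb be a heart, and let K be a common component not containing z. Recall that K is disjoint from A ∪ B.

Suppose a dominates K. Every walk from a to K passes b. Therefore b dominates K and a dominates b. Every walk from z to b then contains H. The elements of H thus dominate b and are consecutive on a simple path from z to b. Hence H is a downward path in D.

Symmetrically, if b postdominates K, then a does too, and the reverse of H is a downward path in D′.

At least one of these cases holds. Otherwise, since z ∉ K, the arc a postdominates K and b dominates K. Some walk from K to z avoids b, and it must pass a, so z ∈ A. Some walk from z to K avoids a, and it must pass b, so z ∈ B. Then z ∈ Z, contrary to Lemma 3.

Inclusion–exclusion now gives

ρ(a,b) = [K_a = K_b]·w(K_a) + Σ_{y: a,b∈P(y)} w(L(y)) + Σ_{y: a,b∈P′(y)} w(L′(y)) − Σ_{y: a,b∈P*(y)} w(L(y)).  (1)

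Here [·] is 1 if the condition holds and 0 otherwise. We have also shown that each of these paths contains a and b exactly when it contains H as a subpath, reversed in the case of P′. Formula (1) with a = b = x gives ρ(x), directly from Steps 1 and 2.

**Step 4: single elements and the first term.** Given weighted downward paths in a tree, subtree sums give the total weight through every vertex and every edge in linear time. This evaluates the three sums in (1) for all a = b = x.

Do this also for the weights |K|, |K∩V| and |K∩F|. Subtracting from the totals for Ĝ−x gives these three counts for K_x, and hence w(K_x). This proves the first assertion.

Furthermore, K_a = K_b exactly when b ∉ K_a and a ∉ K_b. These conditions are ancestor tests in D and D′. So the first term of (1) takes constant time.

**Step 5: the sums along a sweep.** We treat the paths P(y); the other two families are handled in the same way. View each track as a sequence of elements, and cut it into maximal pieces that are downward paths in D. If a queried heart does not lie in one piece, its sum is 0.

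Consider a path P(y) and an occurrence of its *first* edge at positions h,h+1 of a piece. Record the pair (h,h′) with weight w(L(y)), where h′ is the last position up to which P(y) follows the piece. This position holds the nearest common ancestor of the bottoms of the path and the piece. Each edge occurs O(1) times on the tracks, so we record O(m) pairs in O(m) time.

Let σ(j) be the total weight of the paths containing the edge at positions j−1,j. Suppose the heart occupies positions i,…,j of a piece. A path through its last edge fails to contain the heart exactly when the path starts strictly after position i. So the required sum is

σ(j) − (total weight of the recorded pairs with i < h < j ≤ h′).

Maintain the second term as i and j move. A unit move affects only pairs with an endpoint at the old or new position. Each pair is therefore examined O(1) times in a sweep, and the total time is O(m+q). ∎

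## 5. From safety tests to maximal walks

A *core* is a single arc or a heart. For a core H with first arc a and last arc b, write (H,i,j) for H extended by the last i arcs of the left wing of a and the first j arcs of the right wing of b. These triples are our descriptors.

Every omnitig with an arc has this form. If it contains a heart, H runs from its first join arc to its last split arc, and the triple is unique.

Otherwise we can take H to be its first join arc, or its last arc if it has no join arc. Call this the *right normal form*. A triple (e,i,j) is in right normal form exactly when e is a join arc or j = 0. The *left normal form* is the mirror notion. Between the cores of these two forms, all nodes have in-degree and out-degree 1. Storing the maximal non-branching paths as arrays therefore lets us convert between the forms in constant time.

**Lemma 6.** Let 𝒮 be a family of omnitigs closed under taking subwalks. For each arc e, let I(e) and J(e) be given sets of at most two extension lengths. Suppose that whenever (H,i,j) ∈ 𝒮, also (H,i′,j′) ∈ 𝒮 for some i′ ∈ I(a) and j′ ∈ J(b) with i′ ≥ i and j′ ≥ j.

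Then the maximal members of 𝒮 that have an arc can be identified, without repetition, using O(m) time and O(m) membership tests. The tests whose core is a heart form O(1) sweeps.

*Proof.* Every descriptor of a maximal member has i ∈ I(a) and j ∈ J(b). A member is maximal exactly when it has no one-arc extension in 𝒮 on either side.

*Members containing a heart.* On a track, a *start* is an occurrence of a join arc a together with some i ∈ I(a). Order the starts by position and then by decreasing i. An *end* is an occurrence of a split arc b together with some j ∈ J(b). Order the ends by position and then by increasing j.

For a start and an end that delimit a heart, an earlier end gives a prefix and a later start gives a suffix, as long as a precedes b. This holds because a right wing stops at the first split and a left wing stops at the first join.

Process the starts in order, keeping a pointer into the ends. For a cyclic chain, use only the starts in the first copy. For each start, skip the ends whose arc is not after a. Then advance while the interval is a heart and the triple belongs to 𝒮. This is one sweep. It finds, for each start, the longest member containing a heart, if there is one. By the hypothesis, that member has no right extension in 𝒮.

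The mirror sweep finds the longest member for each end. Keep the start–end pairs found by both sweeps.

*Members containing no heart.* List the triples (e,i,j) ∈ 𝒮 in right normal form with i ∈ I(e) and j ∈ J(e). Test their right extensions as follows.

- If e is not a join arc, then j = 0. The extensions are (g,i+1,0) for the arcs g leaving head(e). Since e is the only arc entering that node, there are O(m) such tests in total.
- If e is a join arc and its right wing is not exhausted, the only extension is (e,i,j+1).
- Otherwise an extension in 𝒮 must be (H_e,i,0), where H_e is the shortest heart starting with e, if one exists. Taken in track order, these tests form a sweep.

Keep the triples with no right extension. Compute the mirror list, convert it to right normal form, and intersect the two lists by grouping them by core. ∎

## 6. Models I and II

First consider Model I with G strongly connected and not a cycle. Every cover has a subcover with at most |F| walks, so we may replace k by min(k,|F|). Use the weight

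- w(K) = 0 if K ∩ F = ∅;
- w(K) = 1 if K meets F and |K| > 1;
- w(K) = k+1 if K is a single element of F.

**Lemma 7.** An element x is safe if and only if x ∈ F or ρ(x) > k. A heart aZb is safe if and only if a and b are safe and ρ(a,b) + 2 > k.

*Proof.* A closed walk avoiding x lies in one x-component. A component with more than one element can be covered by one closed walk, and a singleton contains no closed walk. This proves the first claim.

If a or b is unsafe, so is the heart H. If ρ(a,b)+2 ≤ k, use one closed walk for A, one for B, and one for each common component meeting F. By Lemma 2 they cover F. Each misses a or b, so H is unsafe.

Conversely, suppose a and b are safe and some solution avoids H. By Lemma 2(b), no member contains both a and b. Some member contains a and therefore lies in A. Another contains b and lies in B. A member meeting a common component stays in that component, since it avoids a or b. So every common component meeting F has more than one element and needs a further member of its own. Hence ρ(a,b)+2 ≤ k. ∎

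**Proof of Theorem 1 for Model I.** The walk (H,i,j) is safe exactly when H is. Apply Lemma 6, with I(e) and J(e) containing only the full wing lengths. Lemma 7 and Proposition 5 answer all tests in O(m) total time. Add each safe node x ≠ z that has no safe incident arc. The node z is never a maximal safe walk. The tracks form the family of total length O(n).

For a general graph, let q be the number of strong components meeting F. Every safe walk lies in one of them. Each needs at least one closed walk, and one suffices. So we solve each separately with the bound k−q+1. ∎

**Proof of Theorem 1 for Model II.** Add a node ω, two parallel arcs from ω to each node of S, and two parallel arcs from each node of T to ω. Solve Model I for F ∪ {ω} with the bound k+1.

Cutting closed walks at ω turns its solutions into solutions of Model II. Joining all S–T walks through ω does the converse. Both operations preserve the set of walks of G contained in the solution. No new arc is safe, because its parallel copy can replace it. The maximal safe walks are therefore the same in the two instances, apart from the single node ω. ∎

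**Corollary 8.** In Model I, o = O(n(n+|F∩E|)). In particular, o = O(n²) for node covers.

*Proof.* It suffices to treat one strong component other than a cycle. A spanning in-tree and a spanning out-tree with the same root, together with F ∩ E, support a solution. So at most 2n+|F∩E| arcs are safe. Each safe arc e accounts for at most two maximal safe walks: U(e), and the univocal extension of the longest safe heart starting with e. By Lemma 2(b), each has length O(n). ∎

## 7. Model III

### 7.1 Strongly connected graphs

Assume that G is strongly connected and not a cycle. Call an arc e *narrow* if G−e has an arc-covering walk from head(e) to tail(e). In G−e, head(e) reaches every node and every node reaches tail(e). So e is narrow exactly when any two arcs of G−e lie on a common walk of G−e.

Call a heart *narrow* if N is empty or a single walk inside N visits all of N.

Now use the weight w(K) = −1 if K contains a node, and w(K) = 1 otherwise. A component without a node is a single arc.

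**Lemma 9.** An arc e is narrow if and only if ρ(e) = −1. A heart aZb is narrow if and only if ρ(a,b) ≤ 1.

*Proof.* An acyclic multigraph with a unique source and a unique sink is weakly connected. One walk covers its arcs exactly when it is a directed path. This happens exactly when it has one more vertex than it has arcs.

For an arc e, apply this to the condensation of G−e, keeping parallel arcs. Its number of arcs minus its number of vertices is ρ(e).

For a heart with N = ∅ we have ρ(a,b) = 0. Otherwise, N is entered only from B∖A and left only towards A∖B. Form an acyclic multigraph whose vertices are a source for B∖A, a sink for A∖B, and the common components containing a node. Its arcs are the single-arc common components. A component with more than one element contains both ends of each of its arcs. So, by strong connectivity, there is no other source or sink. The number of arcs minus the number of vertices is ρ(a,b)−2. ∎

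Consider W = (H,i,j), where H has first arc a and last arc b. Set λ = 1 if one of the i added left-wing arcs enters s, and λ = 0 otherwise. When λ = 1, let W_s be the part of the wing from s to tail(a). Symmetrically, set μ = 1 if one of the j added right-wing arcs leaves t, and let W_t run from head(b) to t.

Call an occurrence of H in an s–t walk *initial* if λ = 1 and it is preceded by exactly W_s. Call it *final* if μ = 1 and it is followed by exactly W_t. Moving outwards along a wing is forced until the walk ends. Hence:

> An s–t walk avoids W exactly when every occurrence of H in it is initial or final.

**Lemma 10.** The walk (e,i,j) is unsafe if and only if e is narrow and

λ + μ + [s reaches t in G−e] ≥ 2.

*Proof.* We use the following observation. When λ = 1, a walk that ends at tail(e) and has an arc outside W_s must end with W_s, since tracing it backwards is forced.

Let R be a solution avoiding W. It contains e, so λ+μ ≥ 1. Delete the prefix W_s e if there is an initial occurrence. Then delete the suffix eW_t if an occurrence remains. The remainder R′ is a walk in G−e containing every arc not deleted.

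By the observation and its mirror, each arc of a deleted wing path lies on a common walk of G−e with any other arc of G−e. So e is narrow. If λ = μ = 1, the inequality holds. If λ = 1 and μ = 0, then R′ contains the arc entering s and ends at t, so s reaches t in G−e. The remaining case is symmetric.

Conversely, let X be an arc-covering walk of G−e from head(e) to tail(e). If λ = μ = 1, the solution W_s e X e W_t avoids W. Suppose instead that λ = 1 and Y is an s–t walk in G−e. Since X contains the arc entering s, we have X = X′W_s. Then W_s e X′Y is a solution avoiding W. The remaining case is symmetric. ∎

**Lemma 11.** For a heart H = aZb, the walk (H,i,j) is unsafe if and only if H is narrow and

λ + [s ∈ B] + μ + [t ∈ A] ≥ 2.

*Proof.* A walk that avoids H and visits A∖B stays in A afterwards. Indeed, it can leave A only through b, and from outside B it must pass a before reaching b. Symmetrically, a walk that avoids H and visits B∖A has stayed in B until then.

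Let R be a solution avoiding W. Delete the prefix W_s a if there is an initial occurrence, and the suffix bW_t if there is a final one. The prefix lies in A and so avoids b; hence the deletions do not overlap. The suffix lies in B. The remainder R′ avoids H and visits all of N. Once it leaves N, it is in A∖B and cannot return. So H is narrow.

We check the inequality in three cases, up to symmetry.

- If λ = μ = 1, it holds.
- If λ = μ = 0, then R′ = R visits a ∈ A∖B and b ∈ B∖A. So t ∈ A and s ∈ B.
- If λ = 1 and μ = 0, then either s ∈ B or s ∈ A∖B. In the latter case R′ visits s, because it contains the arc entering s. So t ∈ A.

Conversely, let H be narrow. For any nodes x ∈ B and y ∈ A, there is an arc-covering x–y walk in which every b precedes every a. It covers B, crosses N, and then covers A. If N is empty, it passes from B to A through Z.

Suppose that (λ = 1 or s ∈ B) and (μ = 1 or t ∈ A). If s ∈ B, take x = s. Otherwise prepend W_s H and take x = head(b). If t ∈ A, take y = t. Otherwise take y = tail(a) and append HW_t. Every occurrence of H in the resulting solution is initial or final.

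Up to symmetry, only the case λ = 1 and s ∈ B remains. Let v be an element outside B. A shortest walk from v to b passes a, and it is outside B up to that point. Traced backwards from a, it follows W_s and never meets s. So v lies on W_s a.

Now traverse W_s H and then cover B inside B. If t ∈ B, finish at t inside B. Otherwise go to s inside B and follow W_s to t. This solution uses a only in the initial occurrence of H, so it avoids W. ∎

We can now apply Lemma 6. Let I(e) contain the length of the left wing of e. If an arc of that wing enters s, let I(e) also contain the distance along the wing from s to tail(e). Define J(e) symmetrically. These sets are computed in linear time by traversing the forest of non-join arcs and the forest of non-split arcs.

By Lemmas 10 and 11, safety depends only on H, λ and μ, so the hypothesis of Lemma 6 holds. The reachability conditions are ancestor tests in the dominator tree of Ĝ from s and the postdominator tree towards t. Narrowness is given by Lemma 9 and Proposition 5. The total time is O(m). Single nodes are never maximal, since every arc is safe.

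### 7.2 General graphs

Since a solution exists, the strong components form a sequence Γ₁,…,Γ_q. Exactly one arc, a *connector*, leads from each component to the next, and no other arcs join different components. The solutions are the concatenations of arbitrary local solutions between the entry and exit nodes of the components.

Let X_i and Y_i be the longest common prefix and suffix of the local solutions of Γ_i.

- If Γ_i has no arc, both are empty.
- If Γ_i is a cycle, both equal its shortest local solution. This is its only locally maximal safe walk.
- Otherwise X_i runs from the entry to the first split of Γ_i, since a local solution can then take any outgoing arc. The walk Y_i is the mirror image.

A component with an arc has more than one local solution, so no safe walk contains both of its connectors. The maximal safe walks containing a connector are therefore obtained as follows. Take a maximal run of connectors whose intermediate components have no arcs, say from Γ_i to Γ_j. Prepend Y_i and append X_j. These walks have total length O(n), and we store them explicitly.

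A walk inside Γ_i is safe exactly when it is locally safe. A locally maximal one is maximal in G unless it equals X_i with i > 1, or Y_i with i < q. We remove these exceptions from each local list. Outside the cycle case they contain no heart, so comparing right normal forms finds them in linear time. This completes the proof of Theorem 1. ∎

## 8. A barrier for a prescribed number of s–t walks

The paper [2] also considers arc covers by at most k walks from s to t, with k part of the input.

**Proposition 12.** Deciding whether a bipartite graph has a matching of a given size reduces in linear time to testing the safety of one two-arc walk in this model, on a strongly connected graph.

*Proof.* Let the bipartite graph have n₀ vertices, none isolated, m₀ edges and matching number ν. Orient its edges from left to right. Add nodes x, y, v and arcs a = (y,v) and b = (v,x). Add deg(u)+1 parallel arcs from x to each left vertex u, and deg(u)+1 parallel arcs from each right vertex u to y. Set s = t = v.

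An s–t walk avoids ab exactly when it makes at most one round. So ab is unsafe exactly when k paths from x to y cover all arcs other than a and b. Such paths must use each original edge at least once. They can also cover the parallel arcs exactly when the edges used more than once form an edge cover. By Gallai's identity, the minimum number of paths is m₀+n₀−ν. Hence ab is unsafe exactly when ν ≥ m₀+n₀−k. ∎
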